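# Finite-state channels have no finite-letter capacity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy rate of a binary symmetric Markov chain observed through a binary symmetric channel is differentially transcendental. We deduce that no finite-letter formula gives the capacity, with or without feedback, of a binary-input, two-state intersymbol-interference channel with positive transition probabilities. The failure occurs at almost every parameter value, even if the formula may depend on the channel. The same holds for the Gilbert–Elliott channel.

We also settle the cardinality question for the $Q$-graph bounds on feedback capacity. An optimal finite graph need not exist. However, for every strongly connected unifilar channel the bounds converge to the feedback capacity, and polynomially many nodes in $1/\varepsilon$ give accuracy $\varepsilon$. For randomized graphs we find the optimal exponent. Finally, it is undecidable whether a given bound is tight, and whether feedback increases capacity.

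## 1. Introduction

### 1.1 Setting

Logarithms are natural. A *unifilar* finite-state channel has finite alphabets $\mathcal X,\mathcal Y,\mathcal S$, a kernel $W(y|x,s)$, and a state update $S_t=f(S_{t-1},X_t,Y_t)$. Both terminals know the initial state. The channel is *strongly connected* if every state can be reached from every other with positive probability. In that case, for every initial state [16],
$$C_{\rm fb}=\lim_{n\to\infty}\frac1n\max I(X^n\to Y^n),\qquad I(X^n\to Y^n)=\sum_{t=1}^nI(X_t,S_{t-1};Y_t|Y^{t-1}).\tag{1}$$
We consider the capacity $C$ without feedback only for indecomposable channels. It is then given by (1) with inputs that ignore the feedback [7, §4.6].

A *$Q$-graph* is a finite strongly connected graph whose current node $Q_t$ is a function of $(Q_{t-1},Y_t)$. Periodic graphs are allowed. We write the update as a $0$–$1$ kernel $\phi(q'|q,y)$. In a *randomized* $Q$-graph, $\phi$ may be any stochastic kernel. A graph gives two bounds.

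* The **duality bound** $\mathsf D(\phi,T)$ of Huleihel, Sabag, Aharoni and Permuter [11] depends on a test distribution $T(y|q)$. Consider the Markov decision process with state $(s,q)$, action $x$ and reward $D(W(\cdot|x,s)\|T(\cdot|q))$. The bound is its optimal average reward, minimized over the initial state.
* The **single-letter bound** of Sabag, Permuter and Pfister [20], in the form of [19], is $\mathsf U(\phi)=\max I(X,S;Y|Q)$. The maximum is over laws $\pi(s,q,x)W(y|x,s)$ that are *stationary*, meaning that the updated pair has the same law as $(S,Q)$.

Both bounds are also valid for randomized graphs. Indeed, fix an encoder and an initial pair. Given $Y^{t-1}$, the node $Q_{t-1}$ is independent of $(X_t,S_{t-1},Y_t)$, so
$$\mathbb E\,D\big(W(\cdot|X_t,S_{t-1})\,\|\,T(\cdot|Q_{t-1})\big)=I(X_t,S_{t-1};Y_t|Y^{t-1})+\mathbb E\,D\big(P_{Y_t|Y^{t-1}}\,\|\,T(\cdot|Q_{t-1})\big).\tag{2}$$
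Averaging over $t$ gives $C_{\rm fb}\le\mathsf D$. Next, average the first $n$ joint laws and take $T=P_{Y|Q}$ for this averaged law. The time average of the left side of (2) is then $I(X,S;Y|Q)$. Limit points of the averaged laws are stationary, so $C_{\rm fb}\le\mathsf U$.

### 1.2 Previous results

**Graph bounds.** Small graphs give the exact feedback capacity of the trapdoor, Ising, NOST and other channels [11, 19, 20]. It was observed in [19, 20] that if an optimal finite graph always exists, then unifilar channels have a single-letter feedback capacity formula. The 2026 survey [21] still presents this as open. I know of no earlier proof that the infimum of the bounds always equals $C_{\rm fb}$.

**Impossibility results.** The capacity of general finite-state channels is uncomputable [3, 5]. Grigorescu, Boche, Schaefer and Poor [8] proved an analogue for feedback capacity, and excluded a finite-letter maximization formula valid for all channels at once. These arguments use channels that need not forget their initial state. They do not exclude a formula for channels with rapidly fading memory, or auxiliary alphabets that depend on the channel. Majumdar [14] states an undecidability theorem for feedback-capacity thresholds of unifilar channels, without requiring connectivity.

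**Hidden Markov entropy.** The search for a closed form goes back to Blackwell [2], who gave an integral formula. Analyticity [10], series expansions [23] and derivative formulas [17] are known. A closed form is widely believed not to exist, because the filter takes infinitely many values (see [13]). I know of no previous proof.

### 1.3 New results

Let $A_t,B_t$ be independent $\pm1$ variables with means $\alpha,\gamma\in(-1,1)$, respectively. Let $M_t=M_{t-1}B_t$ be the stationary symmetric Markov chain, and let $\mathsf H(\alpha,\gamma)$ be the entropy rate of $Z_t=M_tA_t$.

**Theorem 1.** *Let $\gamma\in(-1,1)$ be transcendental. There is no nonzero real polynomial $F$ with $F(\alpha,\mathsf H,\partial_\alpha\mathsf H,\dots,\partial_\alpha^r\mathsf H)=0$ on an interval of values of $\alpha$.*

This excludes every expression in $\alpha$ built from elementary functions by arithmetic, composition, inversion and antidifferentiation.

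Capacity formulas also contain optimizations. We define a **finite-letter formula** to be a function of the channel parameters that is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$, with real constants allowed. This covers every finite expression in entropies and divergences of finite-alphabet random variables. It permits any fixed number of channel uses and auxiliary variables, nested suprema and infima, Markov and stationarity constraints, case distinctions, and roots of equations.

Let $W_{\alpha,\gamma}$ be the channel with input $X_t\in\{\pm1\}$ and output
$$Y_t=(X_tA_t,\;X_tX_{t-1}B_t).$$
Its state is the previous input, and all its transition probabilities are positive.

**Theorem 2.** *The channel $W_{\alpha,\gamma}$ has*
$$C=C_{\rm fb}=\log2+\mathsf H(\alpha,\gamma)-H(A_1)-H(B_1).$$
*Every finite-letter formula agrees with this capacity only on a Lebesgue-null set of $(\alpha,\gamma)$. The same is true for $\mathsf H$, and for the capacity of the Gilbert–Elliott channel as a function of its four parameters.*

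There are only countably many formulas with rational constants. Hence, for almost every $(\alpha,\gamma)$, none of them gives the capacity. Choosing the number of letters or the auxiliary cardinalities after seeing the channel does not help.

The next theorem shows what the graph bounds can achieve. For a strongly connected channel, let $m=|\mathcal S|$. Let $\Delta<\infty$ be the maximum, over $s,s'$, of the least expected time needed to drive the state from $s$ to $s'$. Put $\kappa=\log m+\Delta\log|\mathcal Y|$.

**Theorem 3.**

*(a) Every strongly connected unifilar channel satisfies*
$$C_{\rm fb}=\inf_\phi\mathsf U(\phi)=\inf_{\phi,T}\mathsf D(\phi,T).$$
*More precisely, let $0<\varepsilon\le1$ and $L=2\kappa+\log(4/\varepsilon)$. Both bounds can be made at most $C_{\rm fb}+\varepsilon$ with a $Q$-graph on at most $\lceil2L/\varepsilon\rceil^{m-1}$ nodes. The same is possible with a randomized $Q$-graph on $O_m\big((L/\varepsilon)^{(m-1)/2}\big)$ nodes.*

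*(b) For all $\alpha,\gamma\in(0,1)$, no finite graph, randomized or not, makes either bound tight for $W_{\alpha,\gamma}$.*

*(c) For all $m\ge2$ and $0<d<m-1$, there is a strongly connected unifilar channel with $m$ states for which accuracy $\varepsilon$ in either bound requires $\Omega(\varepsilon^{-d/2})$ nodes, even with randomization.*

Thus the worst-case exponent is exactly $(m-1)/2$ for randomized graphs. For deterministic graphs it lies between $(m-1)/2$ and $m-1$, and its exact value remains open.

**Theorem 4.** *For strongly connected, indecomposable unifilar channels with rational transition probabilities, each of the following is undecidable:*

*(a) whether $C_{\rm fb}$ equals two bits, and whether $C$ equals two bits;*

*(b) whether a given one-node duality bound is tight;*

*(c) whether $C_{\rm fb}>C$.*

## 2. Proof of Theorem 1

Put $x=\alpha^2$ and $g=\gamma^2$. We show that the Taylor coefficients of $\mathsf H-\log 2$ in $x$ are rational functions of $g$, with poles at roots of unity of every order. We then show that an algebraic differential equation cannot produce these poles. Using such poles as an obstruction to solvability is an idea of Guttmann and Enting [9]. The recurrence in Step 4 goes back to Hurwitz [12].

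We use the following consequence of Han and Marcus [10, Theorem 1.1]: the entropy rate of a function of a finite Markov chain is real analytic in the transition matrix, wherever that matrix is strictly positive. Applied to the chain $(M_t,A_t)$, it shows that $\mathsf H$ is analytic on $(-1,1)^2$.

### Step 1. Two identities

Let $\mu_n=\mathbb E[M_n|Z_1^n]$, with $\mu_0=0$. Given $Z_1^n$, the next observation equals $z$ with probability $(1+\alpha\gamma\mu_nz)/2$, and then
$$\mu_{n+1}=F_z(\mu_n),\qquad F_z(u)=\frac{\gamma u+\alpha z}{1+\alpha\gamma uz}.\tag{3}$$
Equivalently, $\operatorname{artanh}F_z(u)=\operatorname{artanh}(\alpha z)+\operatorname{artanh}(\gamma u)$.

The map $\ell\mapsto\operatorname{artanh}(\gamma\tanh\ell)$ fixes $0$ and is $|\gamma|$-Lipschitz. Therefore $\mathbb E[M_0|Z_{1-n}^0]$ converges to $\mu=\mathbb E[M_0|Z_{-\infty}^0]$, uniformly in the observations and locally uniformly in $(\alpha,\gamma)$. Moreover,
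$$|\mu|\le\frac{\operatorname{artanh}|\alpha|}{1-|\gamma|}.\tag{4}$$
The laws of $\mu_n$ and $\mu$ are symmetric. The moments $\nu_j^{(n)}=\mathbb E\mu_n^{2j}$ converge locally uniformly to $\nu_j=\mathbb E\mu^{2j}$.

The even part of $(1+u)\log(1+u)$ is $\sum_{j\ge1}u^{2j}/(2j(2j-1))$. Since $\mathsf H=H(Z_1|Z_{-\infty}^0)$, we get
$$\mathsf H=\log2-\sum_{j\ge1}\frac{g^jx^j\nu_j}{2j(2j-1)}.\tag{5}$$
The second identity is
$$-\gamma\,\partial_\gamma\mathsf H=\sum_{j\ge1}\frac{g^j\nu_j^2}{2j-1}.\tag{6}$$

To prove it, give the transition from $M_i$ to $M_{i+1}$ its own parameter $\gamma_i$, and let $\mu'=\mathbb E[M_{i+1}|Z_{i+1}^n]$. The joint law of $Z_1^i$ and $Z_{i+1}^n$ has density $1+\gamma_i\mu_i\mu'$ with respect to the product of its marginals. Those marginals, and the functions $\mu_i,\mu'$, do not depend on $\gamma_i$. When all other transitions have parameter $\gamma$, symmetry and reversibility give
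$$H(Z_1^n)=H(Z_1^i)+H(Z_{i+1}^n)-\sum_{j\ge1}\frac{\gamma_i^{2j}\,\nu_j^{(i)}\nu_j^{(n-i)}}{2j(2j-1)}.$$
Differentiate in $\gamma_i$, set $\gamma_i=\gamma$, and sum over $i$:
$$-\partial_\gamma\frac{H(Z_1^n)}n=\sum_{j\ge1}\frac{\gamma^{2j-1}}{2j-1}\cdot\frac1n\sum_{i=1}^{n-1}\nu_j^{(i)}\nu_j^{(n-i)}.$$
All moments lie in $[0,1]$, so the right side converges locally uniformly as $n\to\infty$. This proves (6).

### Step 2. Expansion in $x$

For $\alpha\ne0$ let $\xi=\mu/\alpha$ and $w_j=\mathbb E\xi^{2j}=\nu_j/x^j$. By (4), $\xi$ stays bounded as $\alpha\to0$. Stationarity, symmetry and (3) give
$$w_j=\mathbb E\big[(1+\gamma\xi)^{2j}(1+x\gamma\xi)^{1-2j}\big].$$
Expand both factors and drop the odd moments. For every $n$,
$$w_j=\sum_{b=0}^n\binom{1-2j}{b}x^b\sum_{b/2\le l\le j+b/2}\binom{2j}{2l-b}g^lw_l+O(x^{n+1}).$$

Move the term with $b=0$ and $l=j$ to the left. Induction on $n$, and for fixed $n$ on $j$, shows that $w_j$ has an asymptotic expansion $\sum_nw_{j,n}(g)x^n$ with $w_{j,n}\in\mathbb Q(g)$. Here $w_0=1$, and for $j\ge1$,
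$$(1-g^j)w_{j,n}=\sum_{l<j}\binom{2j}{2l}g^lw_{l,n}+\sum_{b=1}^n\binom{1-2j}{b}\sum_{b/2\le l\le j+b/2}\binom{2j}{2l-b}g^lw_{l,n-b}.\tag{7}$$

Insert these expansions into (5) and (6). By (4), the terms with $j>J$ contribute $O(x^{2J+2})$ in total. Since $\mathsf H$ is jointly analytic, the resulting expansions are Taylor series, and they can be differentiated termwise in $\gamma$. Thus $\mathsf H-\log2=\sum_nh_n(g)x^n$, where
$$h_n=-\sum_{1\le j\le n/2}\frac{g^j\,w_{j,n-2j}}{2j(2j-1)},\tag{8}$$
$$-2g\,h_n'=\sum_{1\le j\le n/2}\frac{g^j}{2j-1}\sum_{a+b=n-2j}w_{j,a}w_{j,b}.\tag{9}$$
For example, $h_2=-g/(2(1-g))$ and $h_3=g^2/(1-g)^2$.

### Step 3. The poles

**Lemma 5.** *Let $\zeta$ be a primitive $k$-th root of unity. Then $h_n$ is regular at $\zeta$ for $n<2k$, and $h_{2k}$ has a pole at $\zeta$.*

*Proof.* Give $w_{j,n}$ the weight $2j+n$. Every term on the right of (7) has weight at most $2j+n$, and strictly less when $n=0$. Also $1-\zeta^j\ne0$ for $1\le j<k$. By induction, coefficients of weight less than $2k$ are regular at $\zeta$, and those of weight $2k$ have at most a simple pole. By (8), $h_n$ is regular at $\zeta$ for $n<2k$.

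We next show that $w_{k,0}$ has a pole. Put $G(t)=\sum_jw_{j,0}t^{2j}/(2j)!$. For $n=0$, equation (7) says that $G(t)=\cosh(t)\,G(\gamma t)$. Writing $\log\cosh t=\sum_{j\ge1}\beta_jt^{2j}$, we obtain
$$G(t)=\exp\sum_{j\ge1}\frac{\beta_jt^{2j}}{1-g^j}.$$
So $w_{k,0}/(2k)!$ equals $\beta_k/(1-g^k)$ plus a function regular at $\zeta$. The product $\cosh t=\prod_{i\ge1,\ i\text{ odd}}(1+4t^2/(\pi i)^2)$ shows that $\beta_k\ne0$. Hence $w_{k,0}$ has a simple pole at $\zeta$.

Now take $n=2k$ in (9). Each factor has weight at most $2k$. Both factors of a product have weight $2k$ only when $a=b=0$ and $j=k$. That term, $g^kw_{k,0}^2/(2k-1)$, has a double pole. Every other term has at most a simple pole, so the double pole cannot cancel. Thus $h_{2k}'$ has a pole at $\zeta$, and so does $h_{2k}$. ∎

### Step 4. No differential equation

Fix a transcendental $\gamma$. We may identify $\mathbb Q(\gamma^2)$ with the rational function field $\mathbb Q(g)$. Let $h=\sum h_nx^n$ and $\theta=x\,d/dx=(\alpha/2)\,d/d\alpha$.

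Suppose that $\alpha,\mathsf H,\dots,\partial_\alpha^r\mathsf H$ are algebraically dependent on an interval. By analyticity they are dependent on $(-1,1)$, so they generate a field of transcendence degree at most $r+1$ over $\mathbb R$. This field contains the $r+2$ functions $x,h,\theta h,\dots,\theta^rh$. Hence
$$F[h]:=F(x,h,\theta h,\dots,\theta^rh)=0$$
for some nonzero real polynomial $F(x,y_0,\dots,y_r)$.

As an identity of power series, this is a homogeneous linear system over $\mathbb Q(g)$ in the coefficients of $F$. We may therefore take those coefficients in $\mathbb Q[g]$. Among such $F$, choose one of least total degree in $y_0,\dots,y_r$. That degree is positive, and by minimality the series $(\partial F/\partial y_i)[h]$ are not all zero. Let $x^e$ be the lowest power appearing in any of them. Let $a_i\in\mathbb Q(g)$ be its coefficient in the $i$-th series.

For $n>e$, write $h=h_{<n}+R$, where $R=h_nx^n+O(x^{n+1})$. Taylor's formula gives
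$$F[h_{<n}]=-\sum_i\frac{\partial F}{\partial y_i}[h]\;\theta^iR+O(x^{2n}).$$
Comparing coefficients of $x^{n+e}$ yields
$$h_n\sum_{i=0}^ra_in^i\;\in\;\mathbb Q[g,h_0,\dots,h_{n-1}].$$

Take $n=2k$ with $k$ prime. By Lemma 5, the rational function $\sum_ia_i(g)(2k)^i$ must vanish at all $k-1$ primitive $k$-th roots of unity. Over a common denominator of the $a_i$, its numerator has degree bounded independently of $k$. That numerator is nonzero for all but finitely many $k$. Large primes $k$ give a contradiction. ∎

## 3. Proof of Theorem 2

### 3.1 The capacity

We treat a more general channel, which is needed again in Section 5. The argument is a variant of Alajaji's for additive noise [1].

**Lemma 6.** *Let $(J_t,A_t,B_t)$ be i.i.d. finite-valued triples with $A_t,B_t\in\mathbb Z_m$. Consider the channel with inputs in $\mathbb Z_m$ and outputs*
$$Y_t=(J_t,Y_t',Y_t'')=(J_t,\;X_t+A_t,\;X_t-X_{t-1}+B_t).$$
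*Put $Z_t=A_t-\sum_{i=1}^tB_i$. Then i.i.d. uniform inputs are optimal in (1), and*
$$C=C_{\rm fb}=\log m+\lim_n\tfrac1nH(J^n,Z^n)-H(J_1,A_1,B_1).$$

*Proof.* For every encoder, $I(X^n\to Y^n)=H(Y^n)-nH(J_1,A_1,B_1)$. Also $Z_t=Y_t'-x_0-\sum_{i\le t}Y_i''$. So $Y^n$ is in bijection with $(J^n,Z^n,(Y'')^n)$, and
$$H(Y^n)\le H(J^n,Z^n)+n\log m.$$
The right side does not depend on the encoder. Under i.i.d. uniform inputs, $(Y'')^n$ is uniform and independent of the noise, so equality holds. ∎

Take $m=2$, let $J_t$ be constant, and write the group multiplicatively. This gives the capacity formula in Theorem 2, because fixing $M_0$ changes $H(Z^n)$ by at most $\log2$.

### 3.2 Finite-letter formulas satisfy differential equations

We use Wilkie's theorem [22]: every set definable in $(\mathbb R,+,\cdot,<,\exp)$ is a coordinate projection of the zero set of a function $P\in\mathbb R[u_1,\dots,u_n,e^{u_1},\dots,e^{u_n}]$. The next lemma follows by a standard desingularization argument, which we include.

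**Lemma 7.** *Let $G$ be real analytic on a connected open set $\Omega\subset\mathbb R^k$. Suppose that $G$ agrees with a finite-letter formula $\Phi$ on a set $E$ of positive measure. Then, for every direction $v$, finitely many of the functions $G,\partial_vG,\partial_v^2G,\dots$ satisfy a nontrivial polynomial relation with constant real coefficients throughout $\Omega$.*

*Proof.* Write the graph $\{t=\Phi(x)\}$ as the projection of
$$\mathcal V=\{u=(x,t,z)\in\mathbb R^n:P(u)=0\}.$$
Let $\mathcal R$ be the ring generated by the coefficients of $P$, the $u_i$ and the $e^{u_i}$. It is countable and closed under partial differentiation.

Fix $a\in\mathcal V$. Choose $f_1,\dots,f_r\in\mathcal R$ that vanish at $a$ and have independent gradients there, with $r$ maximal. Near $a$, their common zeros form an analytic manifold $\mathcal M$. Cramer's rule gives vector fields with coefficients in $\mathcal R$ that annihilate every $f_i$ and span the tangent spaces of $\mathcal M$ near $a$.

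If an element of $\mathcal R$ vanishes at $a$, then so does its derivative along each of these fields. Otherwise the element could be appended to $f_1,\dots,f_r$. By induction, all iterated derivatives of $P$ along the fields vanish at $a$. By analyticity, $\mathcal M\subset\mathcal V$ near $a$. Using rational boxes as neighborhoods, we conclude that $\mathcal V$ is a countable union of such manifolds.

By Sard's theorem, almost every point of $E$ is the image of a point at which one of these manifolds projects submersively to $\mathbb R^k$. Near such a point, $x$ and some further coordinates $w$ form a chart. We may take its domain to be a product of boxes $B\times B'$ with $B\subset\Omega$. Countably many such charts suffice, so $B\cap E$ has positive measure for one of them.

Fix $w\in B'$. We get an analytic map $x\mapsto u(x)\in\mathcal V$ on $B$. Its remaining $r$ coordinates solve $f_1=\dots=f_r=0$ with nonsingular Jacobian. By implicit differentiation, the field generated over $\mathbb R$ by the $2n$ functions $u_i(x),e^{u_i(x)}$ is closed under partial differentiation.

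This field contains $t(x)=\Phi(x)$. The analytic functions $t$ and $G$ agree on a set of positive measure, hence on all of $B$. So $G,\partial_vG,\dots,\partial_v^{2n}G$ are algebraically dependent on $B$. The relation extends to $\Omega$ by analyticity. ∎

### 3.3 Conclusion

Suppose a finite-letter formula agreed with $\mathsf H$ on a set of positive measure. Lemma 7 would give a nontrivial algebraic differential equation in $\alpha$ for every $\gamma$, contradicting Theorem 1. The capacity of $W_{\alpha,\gamma}$ differs from $\mathsf H$ by a finite-letter formula, so the same conclusion holds for it.

The Gilbert–Elliott channel is a binary symmetric channel whose crossover probability is selected by a hidden two-state Markov chain. Its parameters are two switching probabilities and two crossover probabilities. Its capacity is $\log2$ minus the entropy rate of the noise [15], and is therefore analytic on $(0,1)^4$ by [10].

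Fix both switching probabilities at $(1-\gamma)/2$, with $\gamma$ transcendental, and let the crossover probabilities be $(1\pm\alpha)/2$. On this line the capacity is $\log2-\mathsf H(\alpha,\gamma)$. Apply Lemma 7 on $(0,1)^4$ in the direction of this line. Agreement with a formula on any set of positive measure would again contradict Theorem 1. ∎

## 4. Proof of Theorem 3(a)

We attach to each test law a vector of $m$ potentials. Mixing with one fixed law confines these vectors to a box of side $L$. A net of the resulting set of vectors supplies the nodes of the graph.

### 4.1 Finite horizons

A *strategy* $\sigma$ looks at the past outputs and deterministically either stops or chooses the next input. Its stopping time $\tau$ is required to be bounded. Let $P_{s,\sigma}$ be the law of $Y^\tau$ from the initial state $s$. By unifilarity, the current state is always a function of the outputs.

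A *test law* $T$ assigns a distribution $T(\cdot|w)$ on $\mathcal Y$ to every finite output word $w$. Let $T(w)$ be the induced probability of $w$, and define the shifted law by $T^y(\cdot|w)=T(\cdot|yw)$. Put
$$D(s,\sigma,T)=\mathbb E\log\frac{P_{s,\sigma}(Y^\tau)}{T(Y^\tau)}=\mathbb E\sum_{t=1}^\tau D\big(W(\cdot|X_t,S_{t-1})\,\|\,T(\cdot|Y^{t-1})\big),$$
$$c_n(s)=\min_T\ \max_{\sigma:\,\tau\equiv n}D(s,\sigma,T).$$

By the minimax formula for memoryless capacity, $c_n(s)$ is the capacity of the channel $\sigma\mapsto Y^n$. Every feedback encoder is a mixture of strategies, and $I(\sigma;Y^n)=I(X^n\to Y^n)$. Thus $c_n(s)/n\to C_{\rm fb}$.

Suppose $\sigma$ stops by time $n$. Continue it, after each stopping word, with a best response to the conditional test law. This gives, for every $T$,
$$\max_{\sigma':\,\tau'\equiv n}D(s,\sigma',T)\ \ge\ D(s,\sigma,T)+\mathbb E\,c_{n-\tau}(S_\tau).\tag{10}$$
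Let $\bar T_n$ be the uniform mixture of $m$ minimizers, one for each $c_n(s)$. Then
$$\max_{\sigma:\,\tau\equiv n}D(s,\sigma,\bar T_n)\le c_n(s)+\log m\qquad\text{for all }s.\tag{11}$$

**Lemma 8.** $nC_{\rm fb}-\kappa\le c_n(s)\le nC_{\rm fb}+\Delta\log|\mathcal Y|$.

*Proof.* By (10), the sequence $\min_sc_n(s)$ is superadditive. Hence $\min_sc_n(s)\le nC_{\rm fb}$. Using $\bar T_n$ on consecutive blocks and applying (11) gives $nC_{\rm fb}\le\max_sc_n(s)+\log m$.

It remains to show that $c_n(s)\ge c_n(s')-\Delta\log|\mathcal Y|$ for all $s,s'$. Extending a test law by uniform outputs gives $c_{n-j}(s')\ge c_n(s')-j\log|\mathcal Y|$. Apply (10) to the strategy that drives the state from $s$ to $s'$ and stops on arrival or at time $n$. Since $c_0=0$ and $\mathbb E\tau\le\Delta$, we get
$$c_n(s)\ge\mathbb E\,c_{n-\tau}(s')\ge c_n(s')-\Delta\log|\mathcal Y|.\qquad∎$$

### 4.2 Potentials

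Define
$$V(s,T)=\sup_\sigma\big[D(s,\sigma,T)-C_{\rm fb}\,\mathbb E\tau\big].$$
Stopping immediately shows that $V\ge0$. Considering strategies whose first input is $x$ gives
$$C_{\rm fb}+V(s,T)\ \ge\ D\big(W(\cdot|x,s)\,\|\,T(\cdot|\varnothing)\big)+\sum_yW(y|x,s)\,V(f(s,x,y),T^y).\tag{12}$$
Terms with $W(y|x,s)=0$ are omitted.

**Lemma 9.** *There is a test law $T^*$ with $V(s,T^*)\le2\kappa$ for every $s$.*

*Proof.* If $\sigma$ stops by time $n$, then (10), (11) and Lemma 8 give
$$D(s,\sigma,\bar T_n)\le nC_{\rm fb}+\kappa-\mathbb E\big[(n-\tau)C_{\rm fb}-\kappa\big]=C_{\rm fb}\,\mathbb E\tau+2\kappa.$$
Test laws form a countable product of simplices, so a subsequence of $\bar T_n$ converges to some $T^*$. For each fixed $(s,\sigma)$, the inequality passes to the limit by lower semicontinuity. ∎

Let $\mathcal T$ be the set of test laws with $V(\cdot,T)\in[0,L]^m$. For any test law $T$, define a mixture by its word probabilities:
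$$\widetilde T(w)=(1-\varepsilon/4)\,T(w)+(\varepsilon/4)\,T^*(w).$$
Bound $\widetilde T(w)$ below by each summand in turn. Since $-\log(1-\varepsilon/4)\le\varepsilon/2$, we obtain
$$V(\cdot,\widetilde T)\le V(\cdot,T)+\varepsilon/2\qquad\text{and}\qquad\widetilde T\in\mathcal T.\tag{13}$$

### 4.3 The graph

We choose a finite set $\mathcal Q\subset\mathcal T$ with the following property. For every $T\in\mathcal T$, there is a distribution $\lambda_T$ on $\mathcal Q$ such that
$$\sum_q\lambda_T(q)V(s,q)\le V(s,T)+\varepsilon/2\qquad\text{for all }s.\tag{14}$$

*Deterministic choice.* Partition $[0,L]^{m-1}$ into $\lceil2L/\varepsilon\rceil^{m-1}$ cubes of side at most $\varepsilon/2$. Classify the laws in $\mathcal T$ by the cube containing their first $m-1$ potentials. From each nonempty class, choose one law whose last potential is within $\varepsilon/2$ of the infimum over that class. Then (14) holds with point masses $\lambda_T$.

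*Randomized choice.* By Bronshtein and Ivanov [4], a compact convex subset of the unit ball of $\mathbb R^m$ is within Hausdorff distance $\delta$ of a polytope with $O_m(\delta^{-(m-1)/2})$ vertices. After scaling, apply this to the closed convex hull of $\{V(\cdot,T):T\in\mathcal T\}$, with accuracy $\varepsilon/8$. By Carathéodory's theorem, each vertex is within $\varepsilon/4$ of a convex combination of $m+1$ potential vectors. The corresponding $O_m((L/\varepsilon)^{(m-1)/2})$ laws satisfy (14).

In either case, define
$$T(y|q)=q(y|\varnothing),\qquad\phi(\cdot|q,y)=\lambda_{\widetilde{q^y}}.$$
By (12), (13) and (14), for all $s,q,x$,
$$C_{\rm fb}+\varepsilon+V(s,q)\ \ge\ D\big(W(\cdot|x,s)\,\|\,T(\cdot|q)\big)+\sum_{y,q'}W(y|x,s)\,\phi(q'|q,y)\,V(f(s,x,y),q').\tag{15}$$
Restrict the graph to a closed strongly connected component. This preserves (15).

Summing (15) along any policy gives $\mathsf D(\phi,T)\le C_{\rm fb}+\varepsilon$, since $V$ is bounded on the nodes. Averaging (15) under any stationary law cancels the potentials and gives
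$$I(X,S;Y|Q)\le\mathbb E\,D\big(W(\cdot|X,S)\,\|\,T(\cdot|Q)\big)\le C_{\rm fb}+\varepsilon.$$
Thus $\mathsf U(\phi)\le C_{\rm fb}+\varepsilon$. ∎

## 5. Proof of Theorem 3(b) and (c)

We use channels from Lemma 6, with i.i.d. uniform inputs. Suppose that, for every initial state, all distributions $T_1,\dots,T_N$ on $\mathcal Y$, and all large $t$,
$$\mathbb E\min_{i\le N}D\big(P_{Y_{t+1}|Y^t}\,\|\,T_i\big)\ge\eta.\tag{16}$$
These inputs achieve $C_{\rm fb}$. By (2), on any $N$-node graph they earn average reward at least $C_{\rm fb}+\eta$ from every initial pair. Hence $\mathsf D\ge C_{\rm fb}+\eta$.

Now start from a stationary law of $(S,Q)$ under these inputs, and take $T=P_{Y|Q}$. The average reward is then $I(X,S;Y|Q)$, so $\mathsf U\ge C_{\rm fb}+\eta$ as well. It therefore suffices to prove (16) with a suitable $\eta$.

### Part (b)

Let $u_t=\mathbb E[X_t|Y^t]$. Given $Y^t$, the next output $(y',y'')$ has probability $(1+\alpha\gamma u_ty'y'')/4$. This prediction determines $u_t$. After the output $(z,+1)$ we have $u_{t+1}=F_z(u_t)$, with $F_z$ as in (3).

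Both maps are strictly increasing, and $F_+>F_-$ on $[-1,1]$. So for each $u$, the $N+1$ numbers
$$F_+^{\,j}\circ F_-^{\,N-j}(u),\qquad j=0,\dots,N,$$
are strictly increasing in $j$. By compactness in $u$, the corresponding predictions are pairwise more than $2\delta$ apart in $\ell^1$, for some $\delta>0$ independent of $u$.

At least one of these predictions is at distance at least $\delta$ from all of $T_1,\dots,T_N$. Its output string has conditional probability at least $((1-\alpha\gamma)/4)^N$. Pinsker's inequality gives (16) for $t\ge N$, with
$$\eta=\tfrac12\,\delta^2\big((1-\alpha\gamma)/4\big)^N>0.\qquad∎$$

### Part (c)

**The channel.** Let $R$ be a large multiple of $2m$. Let $\Lambda$ be the set of probability vectors on $\mathbb Z_m$ whose entries are multiples of $1/R$ and at least $1/(2m)$. It is invariant under permutations, it spans $\mathbb R^m$, and $|\Lambda|=\binom{R/2+m-1}{m-1}$.

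For $\ell\in\Lambda$, define a bijection of the probability simplex by $N_\ell(\pi)(x)=\ell(x)\pi(x)/\langle\ell,\pi\rangle$. It and its inverse are $b$-Lipschitz in the sup norm, for a constant $b\ge1$ depending only on $m$. Put
$$\gamma=\frac1{4bR},\qquad\rho=\frac\gamma b.$$

In Lemma 6, let $J_t$ be uniform on $\Lambda$, and let $A_t$ have conditional law $J_t$. Independently, let $B_t$ equal $0$ with probability $\gamma$ and be uniform on $\mathbb Z_m$ otherwise.

**The filter.** Let $\pi_t$ be the law of $X_t$ given $Y^t$, and put $\ell_t(x)=J_t(Y_t'-x)$. The vector $\ell_t$ is uniform on $\Lambda$ and independent of $\pi_{t-1}$. Bayes' rule gives
$$\pi_t=F_{\ell_t,Y_t''}(\pi_{t-1}),\qquad F_{\ell,y}(\pi)=N_\ell\Big(\frac{1-\gamma}m+\gamma\,\pi(\cdot-y)\Big).$$
These maps have two properties in the sup norm.

* The image of $F_{\ell,y}$ lies within $b\gamma=1/(4R)$ of $\ell$. Images for different $\ell$ are therefore at distance at least $1/(2R)>\rho$.
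* We have $\|F_{\ell,y}(\pi)-F_{\ell,y}(\pi')\|\ge\rho\|\pi-\pi'\|$.

We claim that, for $t\ge k$ and every set $E$ of diameter at most $\rho^k$,
$$\Pr(\pi_t\in E)\le(m/|\Lambda|)^k.\tag{17}$$
This is trivial for $k=0$. For $k\ge1$, the set $E$ meets the images for at most one $\ell$. So $\pi_t\in E$ requires both $\ell_t=\ell$ and $\pi_{t-1}\in\bigcup_yF_{\ell,y}^{-1}(E)$. This union consists of $m$ sets of diameter at most $\rho^{k-1}$. Independence and induction prove (17).

Define $d_R$ by $m/|\Lambda|=\rho^{d_R}$. Then $d_R\to m-1$ as $R\to\infty$. Fix $R$ with $d_R\ge d$.

**The gap.** When $\pi_t=\pi$, the next output has law
$$P_\pi(j,y',y'')=\frac1{m|\Lambda|}\sum_xj(y'-x)\Big(\frac{1-\gamma}m+\gamma\,\pi(x-y'')\Big).$$
Since $\Lambda$ spans $\mathbb R^m$, this affine map of $\pi$ is injective. Hence $\|P_\pi-P_{\pi'}\|_1\ge a\|\pi-\pi'\|_\infty$ for some $a>0$.

Let $k$ be the least integer with $\rho^{kd_R}\le1/(2N)$. Then $\rho^k>\rho\,(2N)^{-1/d_R}$. Each set $\{\pi:\|P_\pi-T_i\|_1\le a\rho^k/2\}$ has diameter at most $\rho^k$. By (17), $\pi_t$ avoids all $N$ of these sets with probability at least $1/2$. Pinsker's inequality gives (16) with
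$$\eta=a^2\rho^{2k}/16=\Omega(N^{-2/d}).$$
Accuracy $\varepsilon$ therefore requires $N=\Omega(\varepsilon^{-d/2})$. ∎

## 6. Proof of Theorem 4

By Lemma 8, the feedback capacities in question can be computed to any precision. We show that exact equality is nevertheless undecidable. Probabilistic automata were used to study capacity in [5]. The idea of forcing a controller's behavior through a prescribed output law appears in [6].

Consider a probabilistic automaton with state set $K$, initial state $k_0$, accepting set $K_{\rm acc}$ and alphabet $\Sigma$. On reading the letter $a$, it moves from $k$ to $\delta(k,a,r)$, where $r$ is a fair bit. Let $\operatorname{acc}(w)$ be the probability that it accepts the word $w$. It is undecidable whether
$$\operatorname{acc}(w)\le\tfrac12\quad\text{for all words }w,\tag{18}$$
even when $|\Sigma|=2$. This result is essentially due to Condon and Lipton; see [18, Theorem 1]. We delete unreachable states and duplicate one letter, so that $|\Sigma|=3$.

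### The channel

The state set is $K\cup\{\dagger\}$. An input is a pair $(v,e)$, where $e\in\{0,1\}$ and $v=(a,r)\in(\Sigma\cup\{\#\})\times\{0,1\}$. Identify the eight values of $v$ with $\mathbb Z_8$.

At each step the channel draws an independent mode $J$. The modes *run* and *test* each have probability $1/3$. The remaining $1/3$ is shared equally by modes *check*$_B$, indexed by the sets $B\subset K$ with $|B|\le1$. In state $s$, the output is $(J,O)$, as follows.

| Mode | $O$ | Next state |
|---|---|---|
| run | $a$ | $k_0$ if $a=\#$; $\delta(s,a,r)$ if $a\in\Sigma$ and $s\in K$; otherwise $\dagger$ |
| check$_B$ | $v+\mathbf 1\{s\in B\}$ in $\mathbb Z_8$ | $\dagger$ |
| test | $0$ if $s\in K_{\rm acc}$; $e$ if $s\in K\setminus K_{\rm acc}$; $r$ if $s=\dagger$ | $\dagger$ |

This channel is unifilar and strongly connected. Every input in every state leads to $\dagger$ with positive probability, so it is also indecomposable [7, Theorem 4.6.3].

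Let $T$ be the output distribution in which $J$ has its true law and $O$ is uniform on its range of $4$, $8$ or $2$ values. Then $D(W(\cdot|x,s)\|T)=\frac13\log(4\cdot8\cdot2)=\log4$ for all $x,s$. So the one-node duality bound with this $T$ equals two bits. By (2),
$$I(X^n\to Y^n)=n\log4-D(P_{Y^n}\|T^{\otimes n}).\tag{19}$$

### If (18) holds, then $C=C_{\rm fb}=\log4$

Start in $\dagger$, and choose the $v_t$ i.i.d. uniform. Let $w$ be the word of input letters after the last $\#$ and before time $t$, or the empty word if there has been no $\#$. Using fresh randomness, set $e_t=1$ with probability $1/(2(1-\operatorname{acc}(w)))$. This is at most $1$ by (18). The encoder uses no feedback.

The past outputs determine whether the state is $\dagger$. If it is not, they end with $(\text{run},\#)$ followed by run outputs spelling $w$. The bits $r$ used since that $\#$ have affected no output. So the conditional law of the state is the automaton's law after reading $w$, and a test gives $O=1$ with probability exactly $1/2$.

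In every other case $O$ is conditionally uniform, because $v_t$ is fresh. Thus $P_{Y^n}=T^{\otimes n}$, and (19) proves the claim.

### If (18) fails, then $C\le C_{\rm fb}<\log4$

Choose $w$ with $\operatorname{acc}(w)>1/2$, and let $n=|w|+2$. Let $\mathcal P$ be the convex hull of the finitely many laws $P_{s,\sigma}$ of $n$ outputs. It is compact. It contains the law of every block of $n$ consecutive outputs, under every encoder.

We claim that $T^{\otimes n}\notin\mathcal P$. Suppose otherwise, and consider a mixture that produces this law. For $0\le i\le|w|$, let $E_i$ be the event that the outputs begin with
$$(\text{run},\#),\ (\text{run},w_1),\ \dots,\ (\text{run},w_i).$$
It has positive probability. Condition on $E_i$, and let $s\in K$ be the current state and $(v,e)$ the next input. The next mode is independent of them.

Uniformity of $O$ in the check modes says that both $v$ and $v+\mathbf 1\{s=k\}$ are uniform, for each $k\in K$. Subtracting these two conditions gives
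$$\Pr(v=c,\ s=k\mid E_i)=\Pr(v=c-1,\ s=k\mid E_i)\qquad\text{for all }c\in\mathbb Z_8.$$
So $v$ is uniform and independent of $s$. By induction, the state given $E_i$ has the automaton's law after $w_1\cdots w_i$. A test following $E_{|w|}$ then gives $O=0$ with probability at least $\operatorname{acc}(w)>1/2$. This contradicts uniformity and proves the claim.

It follows that $\eta=\min_{P\in\mathcal P}D(P\|T^{\otimes n})>0$. Divergence from a product law is at least the sum of the divergences of the block marginals. So (19) gives $C_{\rm fb}\le\log4-\eta/n$. Parts (a) and (b) follow.

### Part (c)

Modify the channel so that its state also stores the previous mode, and so that the input may include a guess of that mode.

* With no guess, the channel acts as before.
* With a correct guess, $O$ is produced as in state $\dagger$.
* With a wrong guess, $O$ is fresh uniform noise on its range.

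After any guess, the automaton state becomes $\dagger$. Keep only the states reachable from $(\dagger,\text{test})$. Every input in every state leads to that state with positive probability. The new channel is therefore strongly connected and indecomposable, and it is still unifilar. Equation (19) becomes
$$I(X^N\to Y^N)=\big(N-\mathbb E[\text{number of wrong guesses}]\big)\log4-D(P_{Y^N}\|T^{\otimes N}).$$

With feedback, the encoder can always guess correctly and choose $v_t$ i.i.d. uniform. So $C_{\rm fb}=\log4$ for every automaton. If (18) holds, never guessing gives $C=\log4$.

Suppose that (18) fails and there is no feedback. The inputs are then independent of the modes, so each guess after time $1$ is wrong with probability at least $2/3$. Consider any block of length $n$ after the first, and let $u$ be the probability that it contains a guess. Coupling with the same inputs stripped of their guesses shows that its output law is within total variation distance $u$ of $\mathcal P$.

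Let $\eta'>0$ be the total variation distance from $T^{\otimes n}$ to $\mathcal P$. By Pinsker's inequality, the block loses at least
$$\tfrac23\,u\log4+2\max(\eta'-u,0)^2.$$
This is bounded below by a positive constant for $u\in[0,1]$, so $C<\log4$. Thus feedback increases capacity exactly when (18) fails. ∎
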